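\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}{\Large\bf
A sharp threshold for hyperfiniteness\\[1mm] of generalized statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
We study the von Neumann algebras generated by quasi-free fields obeying a generalized statistics, that is, exchange relations
$$\partial_s^\dag\partial_t^\dag=Q(t,s)\partial_t^\dag\partial_s^\dag,\qquad |Q(s,t)|=1,\quad s,t\in T.$$
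For bosons and fermions these algebras are hyperfinite. We show that in general hyperfiniteness depends on the regularity of $Q$, and we locate the threshold. The fields can be locally factorized into Bose or Fermi fields and measurable Klein factors exactly when the kernel $Q$ is locally of trace class, and the algebras are then hyperfinite. For $T=\R^d$ this covers every $Q$ of class $C^\alpha$ with $\alpha>d/2$. For each $\alpha<d/2$ we construct an arbitrarily small $C^\alpha$ perturbation of Bose statistics whose tracial algebra is not hyperfinite and does not even have the Haagerup property. Trace class cannot be relaxed to weak trace class: kernels with values $\pm1$ and singular values $O(1/n)$ produce continuum many non-isomorphic $\mathrm{II}_1$ factors without the Haagerup property.
}

\section{Introduction}

Our subject is the von Neumann algebras associated with the relations
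\begin{equation}\label{QCR}
\partial_s\partial_t^\dag=Q(s,t)\partial_t^\dag\partial_s+\delta(s,t),\qquad
\partial_s^\dag\partial_t^\dag=Q(t,s)\partial_t^\dag\partial_s^\dag,\qquad s,t\in T.
\end{equation}
The points $s,t$ range over a locally compact Polish space $T$ with a Radon measure $\sigma\ne0$. The function $Q$ is an {\it exchange kernel}: it is measurable, $|Q(s,t)|=1$, and $Q(t,s)=\overline{Q(s,t)}$. We ask whether the algebras generated by such fields are injective, which by Connes' theorem \cite{Co} is the same as hyperfinite.

Liguori and Mintchev \cite{LM} represented \eqref{QCR} on a Fock space under the name {\it generalized statistics}. Besides bosons and fermions, this class contains anyons, the scalar Zamolodchikov--Faddeev algebras of integrable field theory \cite{Le1}, and fields on noncommutative Minkowski space \cite{GL}. Quasi-free representations of anyons were constructed by Lytvynov \cite{Ly}. Bo\.zejko, Lytvynov and Wysocza\'nski \cite{BLW} extended the Fock construction to $|Q|\le1$ and noted that the corresponding noncommutative Brownian motion is tracial when $Q$ is real. Their paper is our starting point.

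These models are examples of the Yang--Baxter deformations of Bo\.zejko and Speicher \cite{BS}. When the deforming operator has norm less than one, much is known about the von Neumann algebras. Nou \cite{No} proved non-injectivity, and factoriality was studied by Merberg \cite{Me} for continuous kernels and by Yang \cite{Ya} in finite dimension. For a constant deformation $q\in(-1,1)$, the Haagerup property holds even in the non-tracial case \cite{Wa}; for recent work on the isomorphism problem see \cite{DY}. At norm one, Correa da Silva and Lechner \cite{CL} determined the modular theory, but little is known about the internal structure of the algebras; see also the survey \cite{Le2}.

For generalized statistics one might expect hyperfiniteness to be automatic. Fields at different points commute up to a scalar. If $T$ is discrete, the scalars can be removed by Jordan--Wigner, or Klein, factors, as in the spin models of \cite{Bi}. The same is true of the Moyal phases of Grosse and Lechner \cite{GL}, whose fields are products of free fields and Weyl operators.

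We prove that this expectation is right above a certain regularity of $Q$ and wrong below it. Klein factors exist locally if and only if $Q$ is locally the kernel of a trace class operator (Theorem~\ref{klein}), and then all the field algebras defined below are injective (Theorem~\ref{inj}). On $\R^d$ this applies to all kernels of class $C^\alpha$, $\alpha>d/2$. For every $d$ and every $\alpha<d/2$ there is a $C^\alpha$ kernel for which even the Haagerup property fails (Theorem~\ref{holder}). Fields that commute or anticommute at each pair of points already generate continuum many non-isomorphic $\mathrm{II}_1$ factors, with kernels of weak trace class (Theorem~\ref{signs}). The threshold is thus sharp both in the H\"older scale and in the scale of Schatten classes. The endpoint $\alpha=d/2$ and the anyon kernel lie on the borderline and are not decided here, see Remark~\ref{anyon}.

Non-injectivity comes from a rigidity phenomenon across scales. We arrange the exchange relations so that a completely positive map which nearly fixes the fields averaged over cells of one size must nearly fix, on average, the fields of all smaller cells. Such a map cannot be compact. A rigid infinite set was used to refute the Haagerup property of certain wreath products by Chifan and Ioana \cite{CI}. There the rigidity comes from property~(T), while here no group is involved. To separate the factors we use the separability argument of Connes and Popa, as in \cite{Oz,NPS}.

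Section 2 contains the definitions and statements. All proofs are given in Section 3.

\section{Von Neumann algebras of generalized statistics}

\subsection{Field algebras}

Scalar products are antilinear in the first variable. Let $\F_n(Q)$ be the space of all $\psi\in L^2(T^n,\sigma^{\otimes n})$ such that, for each $k$ and a.e.,
\begin{equation}\label{sym}
\psi(\dots,t_k,t_{k+1},\dots)=Q(t_k,t_{k+1})\,\psi(\dots,t_{k+1},t_k,\dots).
\end{equation}
Put $\F(Q):=\bigoplus_{n\ge0}\F_n(Q)$, with $\F_0(Q)=\mathbb C\Omega$. A vector is {\it finite} if it has finitely many nonzero components. For $h\in L^2(T,\sigma)$ and $\psi\in\F_n(Q)$, set
\begin{align}
(a^+(h)\psi)(t_0,\dots,t_n)&:=\frac1{\sqrt{n+1}}\sum_{k=0}^n\Big(\prod_{i<k}Q(t_i,t_k)\Big)h(t_k)\,\psi(t_0,\dots,\widehat{t_k},\dots,t_n),\label{cr}\\
(a^-(h)\psi)(t_2,\dots,t_n)&:=\sqrt n\int_T\overline{h(s)}\,\psi(s,t_2,\dots,t_n)\,\sigma(ds).\label{an}
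\end{align}
Up to normalization, this is the representation of \eqref{QCR} from \cite{LM,BLW}. The operators $a^\pm(h)$ are mutually adjoint on finite vectors and have norm at most $\sqrt{n+1}\,\|h\|$ on $\F_n(Q)$. Hence finite vectors are analytic for
$$B(h):=a^+(h)+a^-(h),$$
and we use the same symbol for its self-adjoint closure. If $Q$ is real, we define the algebra of the Brownian motion of \cite{BLW},
$$\Gamma(Q):=\{e^{iB(f)}: f\in L^2(T,\sigma)\text{ real}\}''.$$

For a general $Q$ we double the space, as in the Araki--Woods construction; compare \cite{Ly}. Let $\widehat T:=T\times\{1,-1\}$, with a copy of $\sigma$ on each sheet, and extend $Q$ to $\widehat T$ by
$$Q\big((s,\epsilon),(t,\eta)\big):=Q(s,t)^{\epsilon\eta}.$$
Let $t\mapsto\bar t$ exchange the two sheets, and put $f^*(t):=\overline{f(\bar t)}$. For a bounded measurable weight $\kappa:\widehat T\to[0,\infty)$, define on the Fock space over $\widehat T$
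$$\M_\kappa(Q):=\{e^{iB(\kappa f)}: f=f^*\in L^2(\widehat T,\sigma)\}''.$$
This algebra is generated by the charged field $\kappa(t)\partial_t^\dag+\kappa(\bar t)\partial_{\bar t}$, and $\kappa$ specifies the quasi-free state. We write $\M(Q)$ when $\kappa\equiv1$.

\begin{prop}\label{trace}
The vacuum state $\tau$ is a faithful trace on $\M(Q)$ and, for real $Q$, on $\Gamma(Q)$. These algebras are $\mathrm{II}_1$ factors provided that
\begin{equation}\label{diffuse}
\sigma\{t\in T: Q(\cdot,t)=g\ \text{a.e.}\}=0\quad\text{for every measurable }g:T\to\mathbb C.
\end{equation}
\end{prop}

The first assertion is known, see \cite{BLW,CL}. We include its proof because the same computation gives the second.

\subsection{Klein factors and injectivity}

We say that $Q$ {\it has Klein factors} on a measurable set $S\subset T$ if there are a measurable function $p:S\to\{0,1\}$ and a strongly measurable family $(W_t)_{t\in S}$ of unitaries on a separable Hilbert space $\K\neq\{0\}$ such that
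\begin{equation}\label{W}
W_sW_t=R(s,t)W_tW_s\quad\text{for all }s,t\in S,
\end{equation}
where the $R(s,t)$ are scalars and $Q(s,t)=(-1)^{p(s)p(t)}R(s,t)$ a.e.\ on $S^2$. We say that $Q$ is {\it of trace class} on $S$ if it is the kernel of a trace class operator in $L^2(S,\sigma)$. Both properties pass to subsets. Such a property holds {\it locally} if it holds on each member of an increasing sequence of sets of finite measure whose union is conull.

\begin{thm}\label{klein}
An exchange kernel has Klein factors locally if and only if it is locally of trace class.
\end{thm}

\begin{thm}\label{inj}
Let $Q$ be locally of trace class. Then $\M_\kappa(Q)$ is injective for every weight $\kappa$. If $Q$ is real, $\Gamma(Q)$ is injective as well.
\end{thm}

From now on $\R^d$ carries Lebesgue measure. For $\alpha>0$, the class $C^\alpha$ consists of the functions whose derivatives of order $k=\lceil\alpha\rceil-1$ are locally H\"older continuous with exponent $\alpha-k$.

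\begin{cor}\label{smooth}
Let $Q$ be an exchange kernel on $\R^d$ of class $C^\alpha$, where $\alpha>d/2$. Then all the algebras $\M_\kappa(Q)$ are injective. If also \eqref{diffuse} holds, then $\M(Q)$ is the hyperfinite $\mathrm{II}_1$ factor.
\end{cor}

\subsection{Non-injective statistics}

A tracial von Neumann algebra $(M,\tau)$ has the {\it Haagerup property} if its identity map is a pointwise $\|\cdot\|_2$-limit of trace-preserving unital completely positive maps which are compact on $L^2(M,\tau)$, see \cite{Jo}. Injective tracial algebras with separable predual have this property, since they are hyperfinite.

\begin{thm}\label{holder}
Let $d\ge1$ and $0<\alpha<d/2$. There is a compactly supported, real, antisymmetric function $\Theta$ on $\R^d\times\R^d$, of arbitrarily small $C^\alpha$ norm, such that $\M(e^{i\Theta})$ does not have the Haagerup property. In particular, $\M(e^{i\Theta})$ is not injective.
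\end{thm}

\begin{thm}\label{signs}
On $[0,1]$ with Lebesgue measure there is a family $(Q_\varepsilon)$ of exchange kernels with values $\pm1$, indexed by a set of cardinality continuum, with the following properties.

(i) The singular values of each $Q_\varepsilon$ satisfy $s_n=O(1/n)$.

(ii) Each $\Gamma(Q_\varepsilon)$ is a $\mathrm{II}_1$ factor without the Haagerup property.

(iii) A $\mathrm{II}_1$ factor with separable predual contains a unital copy of $\Gamma(Q_\varepsilon)$ for at most countably many $\varepsilon$. In particular, the factors $\Gamma(Q_\varepsilon)$ form continuum many isomorphism classes.
\end{thm}

\begin{rem}
On a countable set every kernel is locally of trace class. Theorems~\ref{holder} and \ref{signs} therefore have no counterpart for the discrete relations with $|q_{ij}|=1$.
\end{rem}

\begin{rem}\label{anyon}
The anyon kernel on $\R^2$ is $\operatorname{Re}q+i\operatorname{Im}q\,\sgn(t^1-s^1)$ with $|q|=1$. For $q\ne\pm1$, its singular values on any set of finite positive measure are of exact order $1/n$, like those of the Volterra operator. Thus it has no Klein factors in the above sense, and Theorem~\ref{inj} does not apply to it. By Theorem~\ref{signs}, this rate of decay does not by itself imply injectivity.
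\end{rem}

\section{Proofs}

When treating $\M(Q)$ and $\Gamma(Q)$ together, we write $M$ for either algebra, and we put $\bar t=t$ in the case of $\Gamma(Q)$. In both cases $M$ is generated by the fields $B(f)$ with $f=f^*$, and
\begin{equation}\label{cross}
Q(\bar s,t)=Q(s,\bar t)=\overline{Q(s,t)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{trace}]
Define $b^-(h)$ by \eqref{an}, but integrating over the last variable. Let $b^+(h)$ be its adjoint and $B'(h):=b^+(h)+b^-(h)$. Then $[b^-(h),a^-(g)]=0$ and $[b^+(h),a^+(g)]=0$. By \eqref{cr}, the commutator $[b^-(h),a^+(g)]$ acts on $\F_n(Q)$ as multiplication by
\begin{equation}\label{mult}
m_{h,g}(t_1,\dots,t_n):=\int\overline{h(s)}\,g(s)\prod_{i=1}^nQ(t_i,s)\,\sigma(ds).
\end{equation}
If $g=g^*$ and $h=h^*$, the substitution $s\mapsto\bar s$ and \eqref{cross} show that $m_{h,g}$ is real. Hence $[B'(h),B(g)]=m_{h,g}-\overline{m_{h,g}}=0$. Products of exponentials of fields act on finite vectors by absolutely convergent power series, so $e^{iB'(h)}\in M'$. By induction on the particle number, $\Omega$ is cyclic for the fields $B$ and for the fields $B'$. It is therefore separating for $M$.

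The antiunitary involution $(J\psi)(t_1,\dots,t_n):=\overline{\psi(\bar t_n,\dots,\bar t_1)}$ satisfies $JB(f)J=B'(f)$ for $f=f^*$. Thus
$$JB(f_1)\cdots B(f_k)\Omega=B'(f_1)\cdots B'(f_k)\Omega=B(f_k)\cdots B(f_1)\Omega.$$
It follows that $Jx\Omega=x^*\Omega$ for $x\in M$, so that $\tau(x^*x)=\tau(xx^*)$.

Assume now \eqref{diffuse}. Then $\sigma$ has no atoms. Fix a strictly positive unit vector $f=f^*$, and choose functions $r_l=r_l^*$ with values $\pm1$ which tend to $0$ in the weak$^*$ topology of $L^\infty$. Put $f_l:=r_lf$. If $x$ is central in $M$, then $e^{iuB(f_l)}x\Omega=e^{iuB'(f_l)}x\Omega$ for all $u\in\R$. Therefore, for $\psi\in\F_n(Q)$,
$$\big(B(f_l)a^+(f_l)\psi,\,x\Omega\big)=\big(B'(f_l)a^+(f_l)\psi,\,x\Omega\big).$$
As $l\to\infty$, the terms with two creation operators tend weakly to zero. By \eqref{cr}, \eqref{an} and dominated convergence, $a^-(f_l)a^+(f_l)\psi\to\psi$ and $b^-(f_l)\psi\to0$. Hence $b^-(f_l)a^+(f_l)\psi\to m_{f,f}\psi$. We conclude that the $n$th component of $x\Omega$ vanishes wherever $m_{f,f}\ne1$. But $m_{f,f}(t_1,\dots,t_n)=1$ means that $\prod_iQ(t_i,\cdot)=1$ a.e. For $n\ge1$ this happens only on a null set, by \eqref{diffuse} and Fubini's theorem. So $x$ is a scalar. Since $M$ is infinite-dimensional, it is a $\mathrm{II}_1$ factor.
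\end{proof}

\begin{proof}[Proof of Theorem \ref{klein}]
For measurable sets $A,A'$, let $\mathfrak S(A\times A')$ consist of all functions $(s,t)\mapsto(x(s),y(t))$ with bounded measurable $x:A\to\ell^2$ and $y:A'\to\ell^2$. Equip it with the norm $\inf\|x\|_\infty\|y\|_\infty$, the infimum being taken over all such representations. This is the familiar algebra of Schur multipliers. Direct sums and tensor products of representations show that it is a unital Banach algebra under pointwise operations. It is closed under complex conjugation. A function belongs to it as soon as its restrictions to the rectangles of a finite partition belong to the corresponding algebras. We will also use that
\begin{equation}\label{small}
(x(s),y(t))-(x(s_0),y(t_0))=(x(s)-x(s_0),y(t))+(x(s_0),y(t)-y(t_0)).
\end{equation}
For continuous $x,y$, the left-hand side thus has small $\mathfrak S$-norm on small rectangles containing $(s_0,t_0)$.

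It suffices to show that, if one of the two properties holds on a set $S$ of finite measure, the other holds on compact sets $C\subset S$ with $\sigma(S\setminus C)$ arbitrarily small. Indeed, given an exhausting sequence $(S_n)$, we then choose $C_n\subset S_n$ with $\sigma(S_n\setminus C_n)<2^{-n}$ and pass to the sets $\bigcap_{k\ge n}C_k$.

Let $Q$ be of trace class on $S$. Its singular value decomposition gives $Q(s,t)=(u(s),v(t))$ a.e., with $u,v\in L^2(S\to\ell^2)$. By Lusin's theorem we may take $C$ so that $u$ and $v$ are continuous on $C$, and so that $C$ is the support of $\sigma|_C$. We use the continuous version of $Q$ on $C^2$, which is Hermitian and of modulus one everywhere. By \eqref{small}, there are a finite partition $C=\bigsqcup_aC_a$ and points $t_a\in C_a$ such that
$$\big\|Q/Q(t_a,t_b)-1\big\|_{\mathfrak S(C_a\times C_b)}<1/2\quad\text{for all }a,b.$$
The logarithmic series gives $Q=Q(t_a,t_b)e^{i\Theta_{ab}}$ on $C_a\times C_b$, where $\Theta_{ab}\in\mathfrak S(C_a\times C_b)$ is real and $\Theta_{ba}(t,s)=-\Theta_{ab}(s,t)$. Define $p_a\in\{0,1\}$ by $Q(t_a,t_a)=(-1)^{p_a}$. Then $Q(t_a,t_b)=(-1)^{p_ap_b}e^{i\gamma_{ab}}$ for a real antisymmetric matrix $(\gamma_{ab})$. Put $p:=p_a$ on $C_a$ and $\Theta:=\gamma_{ab}+\Theta_{ab}$ on $C_a\times C_b$. We obtain
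$$Q(s,t)=(-1)^{p(s)p(t)}e^{i\Theta(s,t)}$$
with a real antisymmetric $\Theta\in\mathfrak S(C\times C)$.

Taking real parts, write $\Theta(s,t)=(x(s),y(t))$ with $x,y$ taking values in a real separable Hilbert space. In its complexification put $z:=(x+iy)/\sqrt2$. By antisymmetry, $\operatorname{Im}(z(s),z(t))=\Theta(s,t)$. Let $w(\cdot)$ be the Weyl operators on the Bose Fock space, normalized so that $w(z)w(z')=e^{i\operatorname{Im}(z,z')}w(z')w(z)$. Then $W_t:=w(z(t))$ are Klein factors on $C$.

Conversely, let $Q$ have Klein factors on $S$, and choose $C$ so that $t\mapsto W_t$ is strongly continuous on $C$. Given $s_0,t_0\in C$, take a unit vector $\eta\in\K$ and put $\zeta:=W_{t_0}W_{s_0}\eta$. By \eqref{W},
$$(W_s^*\zeta,W_t\eta)=R(s,t)\,(W_t^*\zeta,W_s\eta).$$
Both scalar products belong to $\mathfrak S(C\times C)$. The second equals $1$ at $(s_0,t_0)$, so by \eqref{small} it is invertible in the algebra $\mathfrak S$ of a small open rectangle around this point. By compactness, $R\in\mathfrak S(C\times C)$. Therefore $Q(s,t)=(x(s),y(t))$ a.e.\ on $C^2$ with bounded $x,y$. The operator with this kernel is a product of two Hilbert--Schmidt operators.
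\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
We use three standard facts, see \cite[Section~6]{Co} and \cite[Chapter~XV]{Ta}. A von Neumann algebra is injective in each of the following cases:
\begin{itemize}
\item[(I1)] it is generated by an increasing sequence of injective algebras;
\item[(I2)] it is generated by an injective algebra and an amenable group of unitaries which normalizes that algebra;
\item[(I3)] it is the range of a conditional expectation on an injective algebra.
\end{itemize}

{\it Step 1: localization.} For a measurable set $S\subset\widehat T$, the maps
\begin{equation}\label{split}
\psi\mapsto\textstyle\binom{k+l}{k}^{1/2}\,\psi|_{S^k\times(\widehat T\setminus S)^l}
\end{equation}
identify the Fock space over $\widehat T$ with the tensor product of the Fock spaces over $S$ and $\widehat T\setminus S$. If $h$ is supported in $S$, then $a^\pm(h)$ becomes $a^\pm(h)\otimes\mathbf 1$. Also, $h_n\to h$ implies $e^{iB(h_n)}\to e^{iB(h)}$ strongly, since the finite vectors form a common core. By Theorem~\ref{klein} and (I1), we may thus assume that $Q$ has Klein factors on the whole of $T$. Identify $T$ with the first sheet and extend the Klein factors by $W_{\bar t}:=W_t^*$, $p(\bar t):=p(t)$. Then \eqref{W} holds on $\widehat T$, we have $R(\bar s,t)=\overline{R(s,t)}$, and $Q=Q_0R$ a.e., where $Q_0(s,t):=(-1)^{p(s)p(t)}$.

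{\it Step 2: fields with operator coefficients.} We regard $\F(Q)\otimes\K$ as a space of sequences of $\K$-valued functions, and denote by $\mathcal D$ the subspace of finite sequences. Let $F:\widehat T\to\mathcal B(\K)$ be bounded and strongly measurable. Define $a^\pm(hF)$ on $\mathcal D$ by \eqref{cr} and \eqref{an}, with $h(t_k)F(t_k)$ in place of $h(t_k)$ and $\overline{h(s)}F(s)^*$ in place of $\overline{h(s)}$. For $f=f^*$, put
$$B(f,F):=a^+(\kappa fF)+a^-(\kappa fF^\sharp),\qquad F^\sharp(s):=F(\bar s)^*.$$
This operator is complex linear in $F$, and its adjoint on $\mathcal D$ is $B(f,F^\sharp)$. If $F=F^\sharp$, it is essentially self-adjoint, because the vectors in $\mathcal D$ are analytic. For a bounded scalar function $m=m^*$ and $Z\in\mathcal B(\K)$,
\begin{equation}\label{rules}
\begin{gathered}
B(f,\mathbf 1)=B(\kappa f)\otimes\mathbf 1,\qquad B(f,mF)=B(fm,F),\\
B(f,FZ)=B(f,F)(\mathbf 1\otimes Z).
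\end{gathered}
\end{equation}
For a bounded operator $y$ on $\F(Q)\otimes\K$, let $\mathcal S(y)$ be the set of all $F$ such that
$$\big(B(f,F^\sharp)\varphi,\,y\psi\big)=\big(y^*\varphi,\,B(f,F)\psi\big)\quad\text{for all }f=f^*\text{ and }\varphi,\psi\in\mathcal D.$$
If $F=F^\sharp$, this says precisely that $y$ commutes with all $e^{iB(f,F)}$. The set $\mathcal S(y)$ is a linear space, and it has three closure properties.
\begin{itemize}
\item[(a)] It is closed under multiplication by bounded measurable scalar functions. Indeed, such a function equals $m_1+im_2$ with $m_k=m_k^*$, and \eqref{rules} applies.
\item[(b)] If $y$ commutes with $\mathbf 1\otimes Z$, it is closed under $F\mapsto FZ$, again by \eqref{rules}.
\item[(c)] It is closed under uniformly bounded pointwise strong$^*$ limits of sequences, by dominated convergence in \eqref{cr} and \eqref{an}.
\end{itemize}

{\it Step 3: removing the phases.} Let $W^*$ denote the function $s\mapsto W_s^*$. It satisfies $(W^*)^\sharp=W^*$. Put $X(f):=B(f,W^*)$. By \eqref{sym} and \eqref{W}, the formula
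$$(V\psi)(t_1,\dots,t_n):=W_{t_n}\cdots W_{t_1}\psi(t_1,\dots,t_n)$$
defines a unitary $V:\F(Q)\otimes\K\to\F(Q_0)\otimes\K$. By \eqref{an}, $Va^-(hW^*)V^*=a_0^-(h)\otimes\mathbf 1$, where the index $0$ refers to the kernel $Q_0$. Thus $VX(f)V^*=B_0(\kappa f)\otimes\mathbf 1$. Splitting $\widehat T$ according to the value of $p$, as in \eqref{split}, identifies $\F(Q_0)$ with the tensor product of a Bose and a Fermi Fock space. Therefore the algebra
$$\mathcal A:=\{e^{iX(f)}:f=f^*\}''$$
is generated by an increasing sequence of finite-dimensional Clifford algebras and a nilpotent group of Weyl operators commuting with them. It is injective by (I1) and (I2).

Relation \eqref{W} gives $W_tW_s^*W_t^*=R(s,t)W_s^*$. Hence
$$(\mathbf 1\otimes W_t)X(f)(\mathbf 1\otimes W_t)^*=X\big(fR(\cdot,t)\big).$$
So the unitaries $\mathbf 1\otimes W_t$ normalize $\mathcal A$. They commute up to scalars and thus generate a nilpotent group. By (I2), the algebra
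$$\mathcal N:=\big(\mathcal A\cup\{\mathbf 1\otimes W_t:t\in\widehat T\}\big)''$$
is injective.

{\it Step 4: restoring the phases.} We claim that
\begin{equation}\label{sandwich}
\M_\kappa(Q)\otimes\mathbf 1\subset\mathcal N\subset\M_\kappa(Q)\,\bar\otimes\,\mathcal B(\K).
\end{equation}
The unitary group of $\K$ is separable and metrizable in the strong$^*$ topology. Hence $s\mapsto W_s$ is a pointwise strong$^*$ limit of simple functions $G_n$ with values in $\{W_t:t\in\widehat T\}$.

Let $y\in\M_\kappa(Q)'\otimes\mathbf 1$. Then $\mathbf 1\in\mathcal S(y)$. By (a) and (b), $\mathcal S(y)$ contains all simple functions, and by (c) it contains $W^*$. So $y\in\mathcal N'$, which proves the second inclusion. Next, let $y\in\mathcal N'$. Then $W^*\in\mathcal S(y)$. By (a) and (b), $W^*G_n\in\mathcal S(y)$, and by (c), $\mathbf 1\in\mathcal S(y)$. So $y$ commutes with $\M_\kappa(Q)\otimes\mathbf 1$, which proves the first inclusion.

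By \eqref{sandwich}, the slice map of a normal state of $\mathcal B(\K)$ is a conditional expectation of $\mathcal N$ onto $\M_\kappa(Q)\otimes\mathbf 1$. Hence $\M_\kappa(Q)$ is injective, by (I3).

Finally, let $Q$ be real. The fields $B(f)$ on $\widehat T$ with $f$ real and equal on the two sheets generate a subalgebra of $\M(Q)$. Restriction to the functions not depending on the sheets identifies it with $\Gamma(Q)$, since $\Omega$ is separating. A subalgebra of a tracial algebra is the range of a conditional expectation, so (I3) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Fix $d/2<r<\alpha$ and $\chi\in C_c^\infty(\R^d)$. The functions $\chi(\cdot)Q(\cdot,t)\chi(t)$ are bounded in the Sobolev space $H^r(\R^d)$, uniformly in $t$. Hence the operator $(1-\Delta)^{r/2}\chi Q\chi$ is Hilbert--Schmidt. So is $\chi(1-\Delta)^{-r/2}$, because $r>d/2$. Their product $\chi^2Q\chi$ is of trace class, and so $Q$ is of trace class on every ball. It remains to apply Theorem~\ref{inj}, Proposition~\ref{trace}, and the uniqueness of the injective $\mathrm{II}_1$ factor \cite{Co}.
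\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
The first two steps will also be used for Theorem~\ref{signs}, so we carry them out for both $\M(Q)$ and $\Gamma(Q)$.

{\it Step 1: correlations at successive scales.} Let $\mathcal P$ be the unital $*$-algebra generated by the fields $B(f)$, $f=f^*$, in the algebra of operators affiliated with $M$. The fields have moments of all orders, so $\mathcal P\subset L^r(M,\tau)$ for all $r<\infty$. An element $x\in\mathcal P$ is determined by $x\Omega$. Therefore polynomial identities which hold on finite vectors hold in $\mathcal P$.

Suppose that the Cantor group $C:=\Ft^{\mathbb N}$ is identified with a subset of $T$, and that $\sigma|_C$ is a positive multiple of Haar measure. For $z\in C$ we write $z|j:=(z_1,\dots,z_j)$. A word $c\in\Ft^j$ is identified with the {\it cell} $\{z\in C:z|j=c\}$ of {\it level} $j$. Let $e_c$ be the normalized indicator of this cell, placed on the first sheet in the case of $\M(Q)$, and put
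$$x_c:=a^+(e_c)+a^-(e_c^*)\in\mathcal P.$$
In the case of $\Gamma(Q)$ these elements are self-adjoint. The $x_c$ of a given level are orthonormal in $L^2(M,\tau)$, and $x_c=(x_{c0}+x_{c1})/\sqrt2$. The vector $x_c^*x_c\Omega$ is the sum of $\Omega$ and a two-particle vector of norm at most $\sqrt2$. Hence
\begin{equation}\label{four}
\|x_c^*x_c\|_2^2=\|x_cx_c^*\|_2^2\le3.
\end{equation}
If $c,c'$ are disjoint cells and $Q$ equals a constant $\lambda$ on $c\times c'$, then
\begin{equation}\label{exch}
x_c^*x_{c'}=\lambda\,x_{c'}x_c^*,\qquad\|x_c^*x_{c'}\|_2=1.
\end{equation}
Indeed, by \eqref{QCR}, their adjoints and \eqref{cross}, each of the four terms of $x_c^*x_{c'}$ acquires the factor $\lambda$ when the order is reversed. The norm is read off from \eqref{cr}.

Let $\widetilde M$ be a second algebra of the same kind, possibly with another kernel, and let $\widetilde{\mathcal P}$ and $y_c$ be the corresponding objects. Let $\Phi:M\to\widetilde M$ be a trace-preserving unital completely positive map. It extends to a contraction of the $L^2$-spaces. On the algebraic tensor product of $\mathcal P$ with the complex conjugate algebra of $\widetilde{\mathcal P}$, define
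\begin{equation}\label{omega}
\omega(x\otimes\bar y):=\tau\big(y^*\Phi(x)\big),\quad\text{so that}\quad|\omega(x\otimes\bar y)|\le\|x\|_2\|y\|_2.
\end{equation}
The functional $\omega$ is unital and positive. Indeed, for $A=\sum_iu_i\otimes\bar v_i$ with bounded $u_i,v_i$,
$$\omega(A^*A)=\sum_{i,k}\tau\big(v_i\Phi(u_i^*u_k)v_k^*\big)\ge0,$$
and the general case follows by approximation in $L^4$. In particular, $|\omega(A)|^2\le\omega(A^*A)$. Put
$$\rho_j:=2^{-j}\sum_{c\in\Ft^j}\omega(x_c\otimes\bar y_c),\qquad
K_c^0:=x_{c0}\otimes\bar y_{c1},\qquad K_c^1:=x_{c1}\otimes\bar y_{c0}.$$
Splitting each cell of level $j-1$ into its two halves gives
\begin{equation}\label{step}
\rho_{j-1}-\rho_j=2^{-j}\sum_{a\in\{0,1\}}\ \sum_{c\in\Ft^{j-1}}\omega(K_c^a).
\end{equation}
By \eqref{four} and \eqref{omega}, each $K=K_c^a$ satisfies
\begin{equation}\label{three}
\omega(K^*K)\le3,\qquad\omega(KK^*)\le3.
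\end{equation}

\begin{lemma}\label{rigid}
Suppose there is a summable sequence $(\delta_j)_{j\ge j_0}$ such that $|\rho_{j-1}-\rho_j|\le\delta_j$ for all $j\ge j_0$ and all trace-preserving unital completely positive $\Phi:M\to M$. Then $M$ does not have the Haagerup property.
\end{lemma}

\begin{proof}
Choose $J\ge j_0$ with $\sum_{j>J}\delta_j<1/4$. The Haagerup property would provide a map $\Phi$, compact on $L^2(M,\tau)$, with $|\rho_J|>3/4$. Then $|\rho_j|>1/2$ for all $j\ge J$. But $\rho_j$ is the average of $(x_c,\Phi(x_c))$ over an orthonormal family of $2^j$ vectors. For a compact operator such averages tend to zero.
\end{proof}

{\it Step 2: disjoint sets of pairs.} The phases that control \eqref{step} for different $j$ will be placed on disjoint sets of pairs $(s,t)$. Fix an integer $L\ge2$, and put
$$N_n:=n(n+1),\qquad n(j):=\lfloor\sqrt j/L\rfloor.$$
There are $L^2(2n+1)$ integers $j$ with $n(j)=n$. Hence
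\begin{equation}\label{sum}
\sum_j2^{-n(j)/2}<\infty.
\end{equation}
Choose $n_0\ge3$ such that $L^2(2n+1)\le2^n$ for all $n\ge n_0$, and put $j_0:=L^2n_0^2$. For $j\ge j_0$ we have $N_{n(j)}\le2j/L^2<j$.

Call the $2n$ coordinates $N_{n-1}<i\le N_n$ the {\it $n$th window}, and identify the space $\Ft^{2n}$ of these coordinates linearly with the plane over the field of $2^n$ elements. This plane contains $2^n+1$ lines through the origin. For $n\ge n_0$, assign distinct lines $\ell_j$ to the integers $j$ with $n(j)=n$. Let $E_j\subset\Ft^{N_n}$ be the subspace of words which vanish before the $n$th window and lie on $\ell_j$ in it. It has $2^n$ elements. The sets
$$U_j:=\{z\in C:z|N_{n(j)}\in E_j\setminus\{0\}\},\qquad j\ge j_0,$$
are pairwise disjoint. Indeed, the first nonzero coordinate of $z\in U_j$ determines $n(j)$, and distinct lines meet only at the origin.

{\it Step 3: the kernel.} Choose $\beta$ and $L$ so that $\alpha/d<\beta<1/2-1/L^2$, and put $\theta_j:=2^{-\beta j}$. For $j\ge j_0$, $N=N_{n(j)}$ and $s,t\in C$, define
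$$\Theta_j(s,t):=\begin{cases}
\theta_j\,\sgn(s,t)\,(-1)^{\sum_{N<i<j}s_it_i},&\text{if }s+t\in U_j\text{ and }s_j=t_j=1,\\
0,&\text{otherwise.}\end{cases}$$
Here $\sgn(s,t)=1$ if $s$ precedes $t$ lexicographically and $\sgn(s,t)=-1$ otherwise. When $s+t\in U_j$, this sign depends only on $s|N$ and $t|N$. Thus $\Theta_j$ is antisymmetric and takes a constant value $\Theta_j(c,c')$ on each product of two cells of level $j$.

We now embed $C$ in $\R^d$. Start from $[0,1]$, and pass from level $k-1$ to level $k$ by keeping, at the two ends of each interval, intervals of length $2^{-k-1}\big(1+\frac1{k+1}\big)$. The resulting Cantor set $D$ meets each interval of level $k$ in a set of measure $2^{-k-1}$. Distinct intervals of level $k$ are at distance at least $2^{-k}/(k(k+1))$. Identify $C$ with $D^d$ by distributing the binary coordinates cyclically among the $d$ factors. Lebesgue measure on $C$ is then $2^{-d}$ times Haar measure. Distinct cells of level $j$ are at distance at least $r_j:=c_d\,j^{-2}2^{-j/d}$, for a constant $c_d>0$.

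By mollification, choose for the cells $c$ of level $j$ smooth real functions $\chi_c$ which equal $1$ on $c$, have pairwise disjoint supports in a fixed ball, and have derivatives of order $k$ bounded by a constant times $r_j^{-k}$. Extend $\Theta_j$ to $\R^d\times\R^d$ as
$$\sum_{c,c'\in\Ft^j}\Theta_j(c,c')\chi_c(s)\chi_{c'}(t).$$
The $C^\alpha$ norm of this function is $O(\theta_jr_j^{-\alpha})$, which is summable since $\beta>\alpha/d$. So $\Theta:=\sum_{j\ge j_0}\Theta_j$ is real, antisymmetric, compactly supported and of class $C^\alpha$. Its norm is as small as we wish if $n_0$ is large. Put $Q:=e^{i\Theta}$. By Step 2, $Q(s,t)=e^{i\Theta_j(s,t)}$ whenever $s,t\in C$ and $s+t\in U_j$.

{\it Step 4: the estimate.} Let $\widetilde M=M=\M(Q)$. Fix $j\ge j_0$ and $a\in\{0,1\}$, and put $n:=n(j)$, $N:=N_n$, $m:=2^{j-1-N}$. Write a word $c\in\Ft^{j-1}$ as $uv$, with $u\in\Ft^N$ and $v\in\Ft^{j-1-N}$, and set
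$$A_u:=\frac1m\sum_vK^a_{uv}.$$
The matrix $h(v,v'):=(-1)^{v\cdot v'}$ is a Hadamard matrix, so its norm is $\sqrt m$.

Let $u\ne u'$ lie in the same coset of $E_j$. Then $Q=1$ on $uv0\times u'v'0$, while $Q=\exp\big(i\theta_j\sgn(u,u')h(v,v')\big)$ on $uv1\times u'v'1$. Define
$$G(v,v'):=\omega\big((K^a_{uv})^*K^a_{u'v'}\big),\qquad G'(v,v'):=\omega\big(K^a_{u'v'}(K^a_{uv})^*\big).$$
By \eqref{exch}, $G'=(\cos\theta_j\pm ih\sin\theta_j)G$ entrywise, with a sign that does not depend on $v,v'$. We multiply each entry by $h(v,v')$ and sum:
$$\pm i\sin\theta_j\sum_{v,v'}G(v,v')=\sum_{v,v'}h(v,v')G'(v,v')-\cos\theta_j\sum_{v,v'}h(v,v')G(v,v').$$
By \eqref{three}, the entries of $G$, and those of $G'$, are scalar products between two families of $m$ vectors of norm at most $\sqrt3$. So each of the two sums on the right has modulus at most $\|h\|\cdot3m=3m^{3/2}$. Consequently
$$|\omega(A_u^*A_{u'})|\le\frac6{\sqrt m\,\sin\theta_j}.$$
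Also $\omega(A_u^*A_u)\le3$. If $A$ is the average of the $A_u$ over a coset of $E_j$, it follows that
$$|\omega(A)|^2\le\omega(A^*A)\le3\cdot2^{-n}+\frac6{\sqrt m\,\sin\theta_j}=:\delta_j^2.$$
The right-hand side of \eqref{step} is an average of such numbers $\omega(A)$. Hence $|\rho_{j-1}-\rho_j|\le\delta_j$. Since $m\ge2^{j(1-2/L^2)-1}$ and $\beta<1/2-1/L^2$, the quantity $\sqrt m\sin\theta_j$ grows exponentially in $j$. Together with \eqref{sum}, this gives $\sum_j\delta_j<\infty$, and Lemma~\ref{rigid} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
By binary expansion we identify $[0,1]$ with the measure space $C$. We use Steps 1 and 2 of the preceding proof with $L=2$. For $j\ge j_0$, let $V_j\subset\Ft^{j-1}$ consist of the words of $E_j$ followed by zeros. Choose a linear functional $\lambda_j$ on $\Ft^{j-1}$ which is not identically zero on $V_j$, and write $\lambda_j(z):=\lambda_j(z|(j-1))$ for $z\in C$. The subspace $V_j^0:=V_j\cap\ker\lambda_j$ has $m_j:=2^{n(j)-1}\ge4$ elements. For a sequence of signs $\varepsilon=(\varepsilon_j)_{j\ge j_0}$, define
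$$Q_\varepsilon(s,t):=\begin{cases}
\varepsilon_j^{\lambda_j(s+t)}(-1)^{s_jt_j},&\text{if }(s+t)|(j-1)\in V_j\setminus\{0\}\text{ for some }j\ge j_0,\\
1,&\text{otherwise.}\end{cases}$$
In the first case $s+t\in U_j$, so $j$ is unique. The function $Q_\varepsilon$ is symmetric.

(i) The kernel $g_j(s,t):=\varepsilon_j^{\lambda_j(s)}\varepsilon_j^{\lambda_j(t)}(-1)^{s_jt_j}-1$ has rank at most $3$ and modulus at most $2$. We have $Q_\varepsilon=1+\sum_{j\ge j_0}(g_j'-g_j'')$, where $g'_j$ and $g''_j$ are the products of $g_j$ with the indicators of
$$\{(s+t)|(j-1)\in V_j\}\quad\text{and}\quad\{(s+t)|(j-1)=0\},$$
respectively. Each of these two kernels is block diagonal, with $2^k$ blocks of measure $2^{-k}$. Here $k=j-1-n(j)$ for $g_j'$ and $k=j-1$ for $g_j''$. So it has rank at most $3\cdot2^k$ and operator norm at most $2^{1-k}$. Each value of $k$ occurs at most three times. Therefore the terms with $k\le l$ have total rank at most $18\cdot2^l$, and the other terms have total norm at most $6\cdot2^{-l}$. This gives $s_n=O(1/n)$.

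(ii) We first check \eqref{diffuse}. The function $Q_\varepsilon(\cdot,t)$ is locally constant on $C\setminus\{t\}$, because only finitely many $j$ correspond to each window. If $t_j=1$ and $c\in t|(j-1)+(V_j\setminus\{0\})$, this function takes opposite values on the cells $c0$ and $c1$. These cells approach $t$ as $j\to\infty$. Hence, outside a countable set of points $t$, the point $t$ is the only one near which $Q_\varepsilon(\cdot,t)$ is not a.e.\ constant. This implies \eqref{diffuse}, so $\Gamma(Q_\varepsilon)$ is a $\mathrm{II}_1$ factor by Proposition~\ref{trace}.

Now let $M=\Gamma(Q_\varepsilon)$ and $\widetilde M=\Gamma(Q_{\varepsilon'})$ for arbitrary $\varepsilon,\varepsilon'$, and let $\Phi:M\to\widetilde M$ be as in Step 1. Let $c\ne c'$ lie in the same coset of $V_j^0$. Both kernels equal $1$ on $c0\times c'0$ and $-1$ on $c1\times c'1$. By \eqref{exch}, the self-adjoint elements $K_c^a$ and $K_{c'}^a$ anticommute. The average $A$ of the $K_c^a$ over the coset therefore satisfies
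$$\omega(A^2)=m_j^{-2}\sum_c\omega\big((K_c^a)^2\big)\le3/m_j.$$
By \eqref{step},
\begin{equation}\label{delta}
|\rho_{j-1}-\rho_j|\le\sqrt{3/m_j}=:\delta_j,\qquad j\ge j_0.
\end{equation}
The sequence $(\delta_j)$ is summable by \eqref{sum}. Taking $\varepsilon'=\varepsilon$ and applying Lemma~\ref{rigid}, we obtain (ii).

(iii) We keep the notation of the last paragraph. The numbers $\rho_j$ are now real. We claim that
\begin{equation}\label{differ}
\varepsilon_j\ne\varepsilon_j'\quad\text{implies}\quad\rho_j\le\sqrt3/2.
\end{equation}
Fix $a\in\{0,1\}$ and a coset of $V_j$. It is the union of two cosets $H_0,H_1$ of $V_j^0$. Let $D_i$ be the average of $x_{ca}\otimes\bar y_{ca}$ over $c\in H_i$. For $c\in H_0$ and $c'\in H_1$, the two kernels take the opposite constant values $\varepsilon_j(-1)^a$ and $\varepsilon_j'(-1)^a$ on $ca\times c'a$. Hence $D_0D_1=-D_1D_0$. By \eqref{four}, \eqref{exch} and \eqref{omega},
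$$\omega(D_i^2)\le\frac{3m_j+m_j(m_j-1)}{m_j^2}\le\frac32.$$
Thus $\omega(D_0+D_1)\le\big(\omega(D_0^2)+\omega(D_1^2)\big)^{1/2}\le\sqrt3$. Since $\rho_j$ is an average of the numbers $\omega(D_0+D_1)/2$, we get \eqref{differ}.

Suppose that a $\mathrm{II}_1$ factor with separable predual contains unital copies of $\Gamma(Q_\varepsilon)$ for uncountably many $\varepsilon$. The embeddings preserve the traces, since these algebras are factors. Choose $J\ge j_0$ with $\sum_{j>J}\delta_j<1/20$. The $L^2$-space of the ambient factor is separable. So among these indices there are $\varepsilon\ne\varepsilon'$ such that $\varepsilon_j=\varepsilon'_j$ for $j\le J$ and $\|x_c-y_c\|_2<1/20$ for all cells $c$ of level $J$. Let $\Phi$ be the trace-preserving conditional expectation onto $\Gamma(Q_{\varepsilon'})$, restricted to $\Gamma(Q_\varepsilon)$. Then $\omega(x_c\otimes\bar y_c)=\tau(y_cx_c)$, so $\rho_J>19/20$. By \eqref{delta}, $\rho_j>9/10>\sqrt3/2$ for all $j\ge J$. By \eqref{differ}, this forces $\varepsilon=\varepsilon'$, a contradiction.

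In particular, each isomorphism class contains $\Gamma(Q_\varepsilon)$ for at most countably many $\varepsilon$, and so there are continuum many classes.
\end{proof}

\end{document}
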